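\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\id}{{\rm id}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Forward doubly minimal flows and product recurrence]
{On forward doubly minimal flows and weak product recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonatomic ergodic system has zero entropy if and only if it has a
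minimal model $X$ such that, for every minimal system $Z$, each forward orbit
closure in $X\times Z$ is either the whole product or the graph of a factor map.
This is a one-sided form of a theorem of Glasner and Weiss, and no doubly minimal
system satisfies it. The models are obtained by time changes of suspension flows,
and in general they cannot be uniquely ergodic. We also characterize the weakly
product recurrent points of an arbitrary system, and deduce that in a minimal PI
system they are exactly the distal points.
\end{abstract}


\maketitle

Throughout, a {\em system} $(X,T)$ consists of a compact metric space and a
homeomorphism of it. The letter $T$ also denotes the diagonal map of a product.
General background can be found in \cite{F}. Recurrence is meant in forward time:
$x$ is {\em recurrent} if $T^{n_i}x\to x$ for some sequence $n_i\to+\infty$.

By a theorem of Furstenberg \cite[Theorem 9.11]{F}, the points which form a
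recurrent pair with every recurrent point are the distal ones. A point which forms
a recurrent pair with every point of every minimal system is called {\em weakly
product recurrent}. (Allowing noninvertible minimal systems here changes nothing,
as one sees by passing to natural extensions.) Answering a question from \cite{AF},
Haddad and Ott \cite{HO} found such points which are not distal, and they asked
whether a {\bf minimal} point can be of this kind. Related notions are studied
in \cite{DSY} and \cite{OZ}.

Glasner and Weiss \cite{GW} addressed this question by means of {\em doubly minimal}
systems \cite{K}, \cite{W}. These are the infinite minimal systems in which any two
points on different orbits form a pair with a dense two-sided orbit. Let us say
that an infinite minimal system $X$ has the {\em two-sided dichotomy} if, for every
minimal $Z$ and every $(x,z)\in X\times Z$, the closure of
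$\{T^n(x,z):n\in\Z\}$ is either $X\times Z$ or the graph
$$
\Ga_\pi=\{(\pi(w),w):w\in Z\}
$$
of a factor map $\pi:Z\to X$. The main theorem of \cite{GW} says that doubly
minimal systems have this property. By Weiss \cite{W}, every nonatomic ergodic
system of zero entropy has a uniquely ergodic doubly minimal model. (A {\em model}
is a system carrying an invariant measure isomorphic to the given one.)

Define the {\em forward dichotomy} in the same way, with $n\ge0$ in place of
$n\in\Z$. It implies the two-sided dichotomy. It also makes every point of $X$
weakly product recurrent, because $\Ga_\pi$ is minimal and $X\times Z$ has no
isolated points. The difference between the two directions of time is essential.
A doubly minimal system is a subshift \cite{HY}, so it contains an asymptotic
pair of distinct points, and such a pair is not recurrent. Thus {\bf no} doubly
minimal system has the forward dichotomy, and each of them has points which are
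not weakly product recurrent in the forward sense of \cite{HO}.

\begin{prob}\label{prob}
Which ergodic systems have a model with the forward dichotomy? Can the weakly
product recurrent points of a system be recognized without reference to other
systems?
\end{prob}

\vspace{.5cm}

We answer both questions. The second is the subject of Theorem \ref{char}, and the
answer to the first is as follows.

\begin{thm}\label{main}
For an invertible ergodic system $\mathbf X$ on a nonatomic standard probability
space the following are equivalent.
\begin{enumerate}
\item $\mathbf X$ has zero entropy.
\item $\mathbf X$ has a minimal, topologically weakly mixing model with the forward
dichotomy.
\item $\mathbf X$ has a minimal model all of whose points are weakly product
recurrent.
\end{enumerate}
If $\mathbf X$ has zero entropy and is the time one map of an aperiodic measurable
flow, the model in {\rm(2)} can be taken uniquely ergodic. If $\mathbf X$ is mixing
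and has minimal self-joinings, no model as in {\rm(3)} is uniquely ergodic.
\end{thm}

The model in (2) has no distal points \cite[Theorem 9.12]{F}. Mixing systems of zero
entropy with minimal self-joinings exist \cite{Ru}, so the unique ergodicity in
Weiss's theorem does not survive in forward time. Besides \cite{GW} and \cite{W},
the closest earlier result is due to Hochman \cite{Ho}: every ergodic system of zero
entropy has a model $X$ in which all points of $X\times X$ are recurrent.
Theorem \ref{main} replaces the second factor by an arbitrary minimal system, and
it identifies all the orbit closures.

\vspace{.5cm}

We first determine which systems have either dichotomy. Recall that $X$ is
{\em prime} if each factor map defined on $X$ is constant or injective. Doubly
minimal systems are prime, so the two-sided case of the next theorem contains the
theorem of \cite{GW}. The proof adapts arguments from \cite{FKS} and \cite{GW}.

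\begin{thm}\label{crit}
An infinite minimal system $X$ has the forward (two-sided) dichotomy if and only if
it is prime and every pair in $X\times X$ either has a dense forward (two-sided)
orbit or lies on the graph of an endomorphism of $X$.
\end{thm}

\begin{proof}
Fix one of the two meanings of the word orbit. If $X$ has the dichotomy, the
condition on pairs is the case $Z=X$. If $\sigma:X\to Z$ is a factor map, then
$\{(x,\sigma(x)):x\in X\}$ is an orbit closure, and the dichotomy says that $\sigma$
is constant or injective.

For the converse, let $W$ be the orbit closure of $(x,z)\in X\times Z$ and let
$N\subset W$ be a minimal set. Consider the closed, invariant, reflexive and
symmetric relation
$$
E=\{(a',a): (a',w),(a,w)\in N \text{ for some } w\in Z\}.
$$

{\bf Case 1:} $E=X\times X$.

Since $(Ta,a)\in E$, the minimal sets $(T\times\id)N$ and $N$ intersect, hence they
coincide. As $X$ is minimal, $N=W=X\times Z$.

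\vspace{.3cm}

{\bf Case 2:} $E\ne X\times X$.

No pair in $E$ has a dense orbit. So for $(a',a)\in E$ there is an endomorphism
$\psi$ with $a'=\psi(a)$, and as before $(\psi\times\id)N=N$. Composing such
endomorphisms, we see that $E$ is transitive. By primeness $E$ is the diagonal,
which means that $N=\Ga_\pi$ for a factor map $\pi:Z\to X$.

If $x=\psi(\pi(z))$ for an endomorphism $\psi$, then $W=\Ga_{\psi\circ\pi}$.
Otherwise $(x,\pi(z))$ has a dense orbit, so $\id\times\pi$ maps $W$ onto
$X\times X$. Then for each $k\in\Z$ the set $W$ meets, and therefore contains, the
minimal set $\Ga_{T^k\circ\pi}$. The union of these graphs is dense, so
$W=X\times Z$.
\end{proof}

Call a continuous flow $(\phi_t)_{t\in\R}$ on a compact metric space $X$
{\em forward doubly minimal} if it is minimal, it has more than one flow line, and
$\{(\phi_tx,\phi_tx'):t\ge0\}$ is dense in $X\times X$ whenever $x$ and $x'$ lie on
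different flow lines. Certain horocycle flows are of this kind, by Ratner's theorems
\cite{Ra1}, \cite{Ra2}; see also \cite{BDP} and \cite{KKL}.

\begin{prop}\label{flow}
The time one map $T=\phi_1$ of a forward doubly minimal flow is minimal and weakly
mixing, and it has the forward dichotomy.
\end{prop}

\begin{proof}
Let $r>0$ and let $X_0$ be a minimal set of $\phi_r$. The sets $\phi_sX_0$,
$0\le s\le r$, cover $X$, so $X_0$ meets every flow line. Hence the closed flow
invariant set $\bigcup_{0\le s\le r}\phi_sX_0\times\phi_sX_0$ contains a pair with a
dense orbit, and it equals $X\times X$. Any two points thus lie in a common
$\phi_r$-minimal set; that is, $\phi_r$ is minimal.

In particular each graph $\Ga_{\phi_t}$ is $T$-minimal. Let $x,x'$ lie on different
flow lines and let $W$ be the closure of the forward $T$-orbit of $(x,x')$. Then
$\bigcup_{0\le s\le1}(\phi_s\times\phi_s)W=X\times X$. Since $\Ga_{\phi_t}$ is flow
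invariant, it meets $W$ and so lies in $W$. This holds for all $t$, whence
$W=X\times X$. We have proved weak mixing and the condition on pairs in
Theorem \ref{crit}.

A closed invariant equivalence relation other than the diagonal therefore contains
some $\Ga_{\phi_r}$ with $r\ne0$. It then contains the dense set
$\bigcup_{n\in\Z}\Ga_{\phi_{nr}}$. So $X$ is prime, and Theorem \ref{crit} applies.
\end{proof}

\vspace{.5cm}

We turn to the construction. Let $Y$ be an infinite minimal subshift of zero
topological entropy, with shift map $(Sy)_i=y_{i+1}$. Let $C_+(Y)$ be the space of
strictly positive continuous functions on $Y$, with the uniform metric. For a
function $f$ define $f_n$, $n\in\Z$, by $f_0=0$ and
$f_{n+1}=f_n+f\circ S^n$. For $f\in C_+(Y)$ the {\em special flow} $X_f$ is the
quotient of $Y\times\R$ by the identifications
$$
[y,s]=[S^ny,\,s-f_n(y)],\qquad n\in\Z,
$$
with $\phi_t[y,s]=[y,s+t]$. It is minimal, and its flow lines correspond to the
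$S$-orbits.

\begin{thm}\label{generic}
The flow $X_f$ is forward doubly minimal for a residual set of $f\in C_+(Y)$.
Moreover, given $f^{(0)}\in C_+(Y)$ and an invariant probability measure $\mu$ on
$Y$, there is such an $f$ with $f=f^{(0)}+G\circ S-G$ $\mu$-a.e.\ for some Borel
function $G$.
\end{thm}

The idea is to make any two flow lines slide along each other, as they do in
Ratner's work on horocycles. The sliding is produced by a slowly varying random
coboundary, and zero entropy leaves so few pairs of words that one coboundary serves
for all of them. Zero entropy has a similar role in \cite{W} and \cite{Ho}, and the
method of perturbing by coboundaries goes back at least to \cite{GW2}.

\begin{lem}\label{count}
For $f\in C(Y)$ and $\rho>0$ there are clopen partitions $\Pcal_N$ of $Y$, with
$\log|\Pcal_N|=o(N)$, such that any two points $y,\bar y$ in one atom of $\Pcal_N$
satisfy $y_n=\bar y_n$ and $|f_n(y)-f_n(\bar y)|<\rho$ for all $|n|\le N$.
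\end{lem}

\begin{proof}
Fix $m\in\N$ and write $f=u+v$, where $u$ depends only on the coordinates in some
interval $[-r,r]$ and $|v|\le\rho/(4m)$. Classify the points $y$ by the word
$y_{[-N-r,N+r]}$ and the integers $\lfloor 4v_{jm}(y)/\rho\rfloor$, $|j|\le N/m$.
Consecutive integers in this list differ by at most $1$, so there are at most
$3^{2N/m}e^{o(N)}$ classes. On a class each $f_n$, $|n|\le N$, varies by at most
$3\rho/4$. Enlarge the classes slightly to clopen sets, and make these disjoint.
Since $m$ was arbitrary, admissible partitions of least cardinality have
$\log|\Pcal_N|=o(N)$.
\end{proof}

Fix a nonempty clopen set $U\subset Y$ and $\ep>0$. We say that $f$ {\em misses} the
triple $(y,y',c)\in Y\times Y\times\R$ if
$$
|f_n(y)-f_{n'}(y')-c|\ge\ep\quad\text{whenever } n,n'\ge0
\text{ and } S^ny,\ S^{n'}y'\in U .
$$
In that case $f$ also misses all the triples
\begin{equation}\label{shift}
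\bigl(S^ky,\ S^{k'}y',\ c-f_k(y)+f_{k'}(y')\bigr),\qquad k,k'\ge0 .
\end{equation}
For $R\in\N$ let $\Gcal(U,\ep,R)$ be the set of $f\in C_+(Y)$ with the following
property: if $f$ misses $(y,y',c)$ and $0\le c\le\max f$, then there is $d\in\Z$
with $y_i=y'_{i+d}$ for all $i\ge-R$.

\begin{lem}\label{perturb}
Let $f\in C_+(Y)$, $\del>0$ and $0<\eta<1$. There is $g\in C(Y)$ such that
$|g\circ S-g|\le\del$, the set $\{g\neq0\}$ has measure at most $\eta$ for every
invariant probability measure, and $\tilde f=f+g\circ S-g$ is an interior point of
$\Gcal(U,\ep,R)$.
\end{lem}

\begin{proof}
(i) {\em Constants.} Choose $a,b>0$, decreasing $\del$ if necessary, so that
$a<f-\del$ and $f+\del<b$. Let $L$ bound the gaps between consecutive visits of an
orbit to $U$, and put $K=Lb$ and $\rho=\ep/5$. Choose finite sets
$\Xi\subset[0,K]$ and $C\subset[-K,K+b]$ which come closer than $\rho$ to every
point of the respective intervals. Choose an integer $B$ with
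$$
\frac{2K}{a}<B,\qquad \frac KB\le\del,\qquad \frac{2K}{a}\cdot\frac KB<\rho,
$$
and set
$$
M=\Bigl\lceil\frac{Bb+2K+b+2\rho}{a}\Bigr\rceil,\qquad
\La=\Bigl\lceil\frac{3b+2K}{a}\Bigr\rceil .
$$
The integer $N\ge R$ will be large compared with all of these. Call a pair $(y,y')$
{\em matched} if there is $d$ with $|d|\le M$ and $y_i=y'_{i+d}$ for all $|i|\le N$.
In (ii)--(iv) we find $g$ such that
\begin{equation}\label{goal}
\text{if $\tilde f$ misses $(y,y',c)$ and $0\le c\le b$, then $(y,y')$ is matched.}
\end{equation}

\vspace{.3cm}

(ii) {\em The random function.} Take a clopen set $Q$ such that the gaps between
consecutive visits to $Q$ lie in $[N,2N)$. (Start with a nonempty clopen set whose
return times are at least $N$, and subdivide the return intervals.) Let $\Pcal_n$ be
the partitions of Lemma \ref{count} for $f$ and $\rho$. The {\em label} $w(v)$ of a
point $v\in Q$ is the atom of $\Pcal_{4N}$ containing it. Put
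$J=\lfloor\eta N/(3B)\rfloor$, and let $\xi(w,j)$, for $w\in\Pcal_{4N}$ and
$1\le j\le J$, be independent random variables uniformly distributed in $\Xi$.
Define
$$
g(S^{2Bj+i}v)=\Bigl(1-\frac{|i|}B\Bigr)\,\xi(w(v),j),
\qquad v\in Q,\ \ 1\le j\le J,\ \ |i|<B,
$$
and $g=0$ elsewhere. We say that the point $S^{2Bj+i}v$ has {\em index}
$(w(v),j)$; the other points have no index. Only the disjoint levels $S^nQ$,
$0<n<\eta N$, are involved, and $Q$ has measure at most $1/N$ for every invariant
probability measure. So for every outcome $g$ is continuous, $0\le g\le K$,
$|g\circ S-g|\le K/B\le\del$, and $\{g\ne0\}$ has measure at most $\eta$.

\vspace{.3cm}

(iii) {\em One pair.} Fix an unmatched pair $(y,y')$ and $\gamma\in C$. We claim
that, with probability at least $1-(1-1/|\Xi|)^{J/4}$, there are
$n,n'\in[0,\La N]$ with $S^ny,S^{n'}y'\in U$ and
\begin{equation}\label{hit}
|f_n(y)+g(S^ny)-f_{n'}(y')-g(S^{n'}y')-\gamma|<2\rho .
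\end{equation}

Choose $p\in[0,2N)$ with $S^py\in Q$. For $1\le j\le J$ put $t_j=p+2Bj<3N$ and
$\alpha_j=(w(S^py),j)$. Let $n'_j$ be the least integer with $S^{n_j'}y'\in U$ and
$\gamma+f_{n'_j}(y')\ge f_{t_j}(y)$. Then
\begin{equation}\label{nprime}
0\le\gamma+f_{n'_j}(y')-f_{t_j}(y)<K .
\end{equation}
As $4K<2Ba\le f_{t_j}(y)<3Nb$ and $-K\le\gamma\le2K$, it follows that
$0<n_j'\le\La N$. Let $\beta_j$ be the index of $S^{n'_j}y'$, if it has one. None of
these objects is random.

We show that $\beta_j\ne\alpha_j$. Otherwise there is $p'$ with
$|n'_j-p'-2Bj|<B$ such that $v'=S^{p'}y'$ lies in $Q$ and has the same label as
$v=S^py$. Put $d=p'-p$. Then $y_i=y'_{i+d}$ for $|i-p|\le4N$, and in particular for
$|i|\le N$. The numbers
$$
f_{t_j}(y)=f_{2Bj}(v)-f_{-p}(v),\qquad
f_{t_j+d}(y')-f_d(y')=f_{2Bj}(v')-f_{-p}(v')
$$
differ by less than $2\rho$. Using $|n'_j-(t_j+d)|<B$ and \eqref{nprime} we get
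$$
a|d|\le|f_d(y')|\le|f_{t_j+d}(y')-f_{t_j}(y)|+2\rho\le Bb+K+|\gamma|+2\rho\le aM .
$$
Thus $(y,y')$ is matched, a contradiction.

Consequently there is $I\subset\{1,\dots,J\}$ with $|I|\ge J/4$ such that
$\beta_j\ne\alpha_i$ for all $i,j\in I$. Indeed, mark each $j$ independently with
probability $1/2$, and keep the marked $j$ for which $\beta_j$ is not an $\alpha_i$
with $i$ marked; each $j$ is kept with probability at least $1/4$. Fix such an $I$,
and condition on all the variables other than $\xi(\alpha_j)$, $j\in I$. For
$j\in I$ this determines
$$
\tau_j=\gamma+f_{n'_j}(y')+g(S^{n'_j}y')\in[f_{t_j}(y),\,f_{t_j}(y)+2K).
$$
Let $n_j$ be the largest integer with $S^{n_j}y\in U$ and $f_{n_j}(y)\le\tau_j$.
Then $0\le\tau_j-f_{n_j}(y)<K$, so $|n_j-t_j|<2K/a<B$. Hence $0<n_j<3N\le\La N$, the
point $S^{n_j}y$ has index $\alpha_j$, and
$$
|g(S^{n_j}y)-\xi(\alpha_j)|\le\frac{2K}a\cdot\frac KB<\rho .
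$$
The events $|\xi(\alpha_j)-(\tau_j-f_{n_j}(y))|<\rho$, $j\in I$, are conditionally
independent, and each has conditional probability at least $1/|\Xi|$. Any one of
them gives \eqref{hit} with $n=n_j$ and $n'=n'_j$. This proves the claim.

\vspace{.3cm}

(iv) {\em All pairs.} Say that two points have the same {\em type} if they lie in one
atom of $\Pcal_{2\La N}$ and, during the time interval $[-N,\La N]$, they visit $Q$
at the same times and with the same labels. There are at most $\La+2$ such visits,
so the number of types is $e^{o(N)}$. For large $N$ the type of $y$ determines, for
$0\le n\le\La N$, whether $S^ny\in U$, which function of the variables $\xi$ the
value $g(S^ny)$ is, and the number $f_n(y)$ up to an error less than $\rho$. The
types of $y$ and $y'$ also determine whether $(y,y')$ is matched.

Choose one representative of each type. The failure probability in (iii) is
exponentially small in $N$. So for large $N$ there is an outcome $g$ for which the
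conclusion of (iii) holds for all unmatched pairs of representatives and all
$\gamma\in C$. It then holds for all unmatched pairs, with $4\rho$ in place of
$2\rho$. Now
$$
\tilde f_n(y)-\tilde f_{n'}(y')-c=f_n(y)+g(S^ny)-f_{n'}(y')-g(S^{n'}y')-c^*,
$$
where $c^*=c+g(y)-g(y')$. For $c\in[0,b]$ the number $c^*$ is closer than $\rho$ to
some $\gamma\in C$. Since $5\rho=\ep$, we obtain \eqref{goal}.

\vspace{.3cm}

(v) {\em Conclusion.} The triples $(y,y',c)$ with $(y,y')$ unmatched and
$c\in[0,b]$ form a compact set, and ``$F$ does not miss $(y,y',c)$'' is an open
condition on $(F,y,y',c)$. Hence $\tilde f$ has a neighborhood whose members $F$
satisfy $a<F<b$ and \eqref{goal}. Suppose that such an $F$ misses $(y,y',c)$, with
$c\in[0,b]$.

For $k\ge0$ let $k'(k)$ be the least $k'\ge0$ with $c-F_k(y)+F_{k'}(y')\ge0$. The
left side then lies in $[0,b]$, and $0\le k'(k+1)-k'(k)\le\lceil b/a\rceil$. By
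\eqref{shift} and \eqref{goal} each pair $(S^ky,S^{k'(k)}y')$ is matched. So there
are integers $d_k$ with
$$
y_i=y'_{i+d_k}\ \text{ for } |i-k|\le N,\qquad
|d_{k+1}-d_k|\le M_1:=2M+\lceil b/a\rceil+1 .
$$
If $d_{k+1}\ne d_k$, there are $z\in Y$ and $1\le h\le M_1$ with $z_i=z_{i+h}$ for
$0\le i<2N$. As $Y$ has no periodic points and $M_1$ does not depend on $N$, this is
impossible for large $N$. Therefore $d_k$ is a constant $d$, and $y_i=y'_{i+d}$ for
all $i\ge-N$. Thus $F\in\Gcal(U,\ep,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Enumerate the sets $\Gcal(U,1/m,R)$ as $\Gcal_1,\Gcal_2,\dots$. By
Lemma \ref{perturb} each has a dense interior, so their intersection is residual.
Let $f$ belong to it. We claim that if $y,y'$ lie on different $S$-orbits, then $f$
misses no triple $(y,y',c)$, whatever $U$ and $\ep=1/m$ may be. Suppose it does. By
\eqref{shift} we may assume that $0\le c\le\max f$. Then for each $R$ there is $d_R$
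with $y_i=y'_{i+d_R}$ for $i\ge-R$. Since $y'$ is not eventually periodic, $d_R$
does not depend on $R$. So $y$ is on the orbit of $y'$, a contradiction.

Now let $x=[y,s]$ and $x'=[y',s']$ lie on different flow lines; we may take
$s\le0$. Fix $y_*\in Y$ and $r\in\R$. By the claim there are $n_k,n'_k\ge0$ with
$$
S^{n_k}y\to y_*,\qquad S^{n'_k}y'\to y_*,\qquad
f_{n_k}(y)-f_{n'_k}(y')\to r+s-s' .
$$
At the times $t_k=f_{n_k}(y)-s\ge0$ we have $\phi_{t_k}x\to[y_*,0]$ and
$\phi_{t_k}x'\to[y_*,r]$. As $r$ is arbitrary and the flow is minimal, the forward
orbit closure of $(x,x')$ contains $\{[y_*,0]\}\times X_f$, and hence all of
$X_f\times X_f$.

For the second assertion, use Lemma \ref{perturb} to choose inductively
$$
f^{(k)}=f^{(k-1)}+g_k\circ S-g_k,\qquad \mu\{g_k\ne0\}\le2^{-k},
$$
together with nested closed balls $D_k\subset\Gcal_k$, centered at $f^{(k)}$, of
positive radii tending to $0$. The uniform limit $f$ of the $f^{(k)}$ lies in every
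$\Gcal_k$. By the Borel--Cantelli lemma $G=\sum_kg_k$ is a.e.\ a finite sum, and
$f=f^{(0)}+G\circ S-G$ a.e.
\end{proof}

This yields an analogue of Weiss's theorem for flows, valid in forward time.

\begin{cor}\label{flowmodel}
Every aperiodic ergodic measurable flow of zero entropy is isomorphic to a uniquely
ergodic, forward doubly minimal flow.
\end{cor}

\begin{proof}
By Ambrose \cite{Am} the flow is a special flow, under an integrable roof function,
over a nonatomic ergodic base. The base has zero entropy by Abramov's formula
\cite{Ab}. By Krieger \cite{Kr} we may take it to be a minimal uniquely ergodic
subshift $Y$, and $Y$ has zero topological entropy by the variational principle.
Every integrable function on $Y$ is measurably cohomologous to a continuous one, by
Kochergin's theorem \cite{Ko}. Replacing the latter by a long ergodic average, we
see that the roof is cohomologous to some $f^{(0)}\in C_+(Y)$. Take $f$ as in
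Theorem \ref{generic}. Cohomologous roofs define isomorphic flows, and $X_f$ is
uniquely ergodic because $Y$ is.
\end{proof}

\vspace{.5cm}

We come to the second question of Problem \ref{prob}. Let $2^X$ be the system
induced by $T$ on the nonempty closed subsets of $X$, with the Hausdorff metric.

\begin{thm}\label{char}
For a point $x$ of an arbitrary system $X$ the following are equivalent.
\begin{enumerate}
\item $x$ is weakly product recurrent.
\item For every point $z$ of a minimal system, the minimal points are dense in the
forward orbit closure of $(x,z)$.
\item $x$ belongs to every minimal point $A$ of $2^X$ for which all the sets
$\{n\in\N:\dist(T^nx,T^nA)<\ep\}$, $\ep>0$, are syndetic.
\end{enumerate}
\end{thm}

When $z$ is a fixed point, the implication from (1) to (2) is a theorem of Dong,
Shao and Ye \cite{DSY}. Hyperspaces are used in \cite{HSXY} for the related problem
of disjointness from all minimal systems. We write
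$N(z,V)=\{n\in\N:T^nz\in V\}$, and we need the following result of Glasscock and Le
\cite[Theorem B]{GL}: {\em if $B\subset\N$ and $B\cap\bigcap_{k\in F}(B-k)$ is
syndetic for every finite $F\subset B$, then $B$ contains $N(z',V')$ for some point
$z'$ of a minimal system and some neighborhood $V'$ of $z'$.}

\begin{proof}
Given $z$, let $W$ be the forward orbit closure of $(x,z)$ and let $W_0$ be the
closure of its set of minimal points. Then $W_0$ is invariant, and (2) says that
$(x,z)\in W_0$. Since $W_0$ lies in the $\omega$-limit set of $(x,z)$, (2) implies
(1).

\vspace{.3cm}

$(1)\Rightarrow(2)$. Suppose that $(x,z)\notin W_0$, and choose an open neighborhood
$U\times V$ of $(x,z)$ whose closure is disjoint from $W_0$. The orbit of $(x,z)$
visits each open neighborhood of $W_0$ syndetically, for otherwise $W$ would contain
a minimal set outside that neighborhood. Hence
$H=\N\setminus N((x,z),U\times V)$ is thickly syndetic; that is, it contains runs of
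any given length with bounded gaps. Put $B=H\cap N(z,V)$. For finite $F\subset B$,
the set $B\cap\bigcap_{k\in F}(B-k)$ is the intersection of the thickly syndetic set
$H\cap\bigcap_{k\in F}(H-k)$ with the syndetic set
$N(z,V\cap\bigcap_{k\in F}T^{-k}V)$, so it is syndetic. Take $z'$ and $V'$ with
$N(z',V')\subset B$. As $B$ is disjoint from $N(x,U)$, the pair $(x,z')$ is not
recurrent.

\vspace{.3cm}

$(2)\Rightarrow(3)$. Take $z=A$. The orbit of $(x,A)$ stays near any given minimal
subset of $W$ for arbitrarily long stretches. By the syndeticity assumption this
minimal set meets, and hence lies in, the closed invariant set
$\{(a,A'):a\in A'\}$. So this set contains $W_0$, and with it $(x,A)$.

\vspace{.3cm}

$(3)\Rightarrow(2)$. We use the action of $\beta\N$ and the standard facts about its
minimal left ideals \cite{HS}. The action on $2^X$ is written $p\circ A$; note that
$pa\in p\circ A$ for $a\in A$. Choose a minimal idempotent $u$ with $uz=z$, and put
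$$
C=\{a\in X:(a,z)\in W_0\},\qquad A=u\circ C .
$$
The set $C$ is closed and contains $ux$. Since $u\circ A=A$, the set $A$ is a minimal
point of $2^X$. Since $uz=z$ and $W_0$ is closed and invariant, $A\subset C$.

Let $p$ belong to a minimal left ideal. This ideal contains an idempotent $v$ with
$uv=v$ and $vu=u$, and we have $pv=p$. Then $vz=z$, so $(vx,z)=v(x,z)$ is a minimal
point of $W$ and $vx\in C$. Therefore $vx=u(vx)\in A$, and
$$
px=p(vx)\in p\circ A .
$$
The closure in $\beta\N$ of a thick set contains a minimal left ideal, so none of the
sets $\{n:\dist(T^nx,T^nA)\ge\ep\}$ is thick. By (3) we get $x\in A\subset C$, that
is, $(x,z)\in W_0$.
\end{proof}

Recall that a minimal system is {\em PI} if it has a proximal extension which is
built from the trivial system by a transfinite succession of proximal and isometric
extensions. In this class no example of the kind sought by Haddad and Ott exists.

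\begin{cor}
A point of a minimal PI system is weakly product recurrent if and only if it is
distal.
\end{cor}

\begin{proof}
By Bronstein's theorem (\cite{B}, see also \cite{G}), if $X$ is PI then every
transitive subsystem of $X\times X$ with dense minimal points is minimal. So if $x$
is weakly product recurrent, Theorem \ref{char} shows that every pair $(x,x')$ is
minimal. A minimal pair which is proximal lies on the diagonal, hence $x$ is distal.
The converse follows from Furstenberg's theorem.
\end{proof}

\vspace{.5cm}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that (2) implies (3). A system of positive topological entropy has an
asymptotic pair of distinct points \cite{BHR}, and such a pair is not recurrent. By
the variational principle, (3) therefore implies (1).

Assume (1). By \cite{Kr} we may take $\mathbf X=(Y,\mu,S)$, where $Y$ is an infinite,
minimal, uniquely ergodic subshift, necessarily of zero topological entropy. Apply
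Theorem \ref{generic} with $f^{(0)}=1$, and let $X=X_f$ and $T=\phi_1$. By
Proposition \ref{flow} this system is minimal and weakly mixing and has the forward
dichotomy. On an invariant Borel set of full measure we have $f=1+G\circ S-G$, and
there the Borel map $\iota(y)=[y,-G(y)]$ satisfies
$$
T\iota(y)=[y,1-G(y)]=[Sy,\,1-G(y)-f(y)]=\iota(Sy).
$$
If $\iota(y)=\iota(y')$, then $y'=S^ny$ for some $n$, so $T^n\iota(y)=\iota(y)$ and
$n=0$. Thus $\iota$ is injective, and $(X,\iota_*\mu,T)$ is isomorphic to
$\mathbf X$. This proves (2).

\vspace{.3cm}

Next let $\mathbf X$ have zero entropy and be the time one map of an aperiodic flow.
Take the model of this flow given by Corollary \ref{flowmodel}, with invariant
measure $\nu$. Proposition \ref{flow} applies to $T=\phi_1$. If $\lambda$ is a
$T$-invariant probability measure, then
$\int_0^1(\phi_s)_*\lambda\,ds=\nu$. As $\nu$ is ergodic for $T$, we get
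$(\phi_s)_*\lambda=\nu$ for a.e.\ $s$, and so $\lambda=\nu$.

\vspace{.3cm}

Finally let $\mathbf X$ be mixing with minimal self-joinings, and suppose that
$(X,\nu,T)$ is a uniquely ergodic model as in (3). The ergodic self-joinings of $\nu$
are $\nu\times\nu$ and the measures $\nu_n$ on the graphs of $T^n$, $n\in\Z$. The
integrals $\int\dist\,d\nu_n$, $n\ne0$, are positive, and by mixing they tend to
$\int\dist\,d(\nu\times\nu)>0$ as $|n|\to\infty$. So there is $\ep>0$ with
$\int\dist\,d\lambda>\ep$ for every ergodic self-joining $\lambda\ne\nu_0$.

Since $X$ is infinite, Schwartzman's theorem (see \cite[Chapter 10]{GH}) provides
points $x\ne x'$ with $\dist(T^nx,T^nx')\le\ep$ for all $n\ge0$. By
Theorem \ref{char} the forward orbit closure of $(x,x')$ contains a minimal set
disjoint from the diagonal. An ergodic measure $\lambda$ on this set is, by unique
ergodicity, a self-joining of $\nu$. It differs from $\nu_0$ and satisfies
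$\int\dist\,d\lambda\le\ep$, a contradiction.
\end{proof}

Two matters are left open. We do not know exactly which ergodic systems have a
uniquely ergodic model with the forward dichotomy. Also, Theorem \ref{generic}
concerns pairs only, and we have not proved its analogue for three or more points on
distinct flow lines.

\end{document}
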